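\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\excess}{excess}
\DeclareMathOperator{\ST}{ST}

\title{Short routes in low-cost networks \emph{via} Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldous and Kendall showed that any $n$ points in a square of area $n$ can be linked by a network whose length is within $\varepsilon n$ of the minimum, and whose routes are on average only $O(\log n)$ longer than straight lines. We give a short elementary proof, which also covers their version with extra length $o(n)$. Routes follow the boundary of a convex cell cut out by random lines. Cauchy's formula expresses the perimeter of the cell as an integral over directions, and in each direction it suffices to find the chance that a box contains no sample point. One walk around the Steiner tree then attaches the given points to the lines. We also give a short proof of their lower bound for equidistributed points, improving it from order $\sqrt{\log n}$ to the optimal order $\log n$.
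\end{abstract}

\section{Introduction}

This note rests on a small observation. The short-routes theorem of Aldous and Kendall \cite{AK} depends on estimating the perimeter of a random polygon, and a perimeter can be estimated one direction at a time.

Let $\bx^n=\{x_1,\dots,x_n\}$ be points in the square $Q=[0,\sqrt n]^2$. A \emph{network} on $\bx^n$ is a connected finite union $G$ of line segments containing these points. Routes may turn wherever segments meet. Write $\len(G)$ for the total length, and $\ell(x,y)$ for the length of a shortest route from $x$ to $y$. A network of least total length is a \emph{Steiner tree} $\ST(\bx^n)$; it lies in the convex hull of $\bx^n$.

\begin{definition}[Excess route-length]
For a network $G$ on $\bx^n$, put
\[
\excess(G)=\frac1{n(n-1)}\sum_{i\ne j}\bigl(\ell(x_i,x_j)-|x_i-x_j|\bigr).
\]
\end{definition}

Here is the main theorem of \cite{AK}.

\begin{theorem}[Upper bound]\label{thm:upper}
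Let $\bx^n\subset[0,\sqrt n]^2$ be any sequence of $n$-point configurations.
\begin{itemize}
\item[(a)] Given $w_n\to\infty$, there are networks $G_n$ on $\bx^n$ with
\[
\len(G_n)-\len(\ST(\bx^n))=o(n),\qquad \excess(G_n)=o(w_n\log n).
\]
\item[(b)] Given $\varepsilon>0$, there are networks $G_n$ on $\bx^n$ with, for large $n$,
\[
\len(G_n)-\len(\ST(\bx^n))\le\varepsilon n,\qquad \excess(G_n)=O(\log n).
\]
\end{itemize}
\end{theorem}

The whole proof is in Sections \ref{sec:lines} and \ref{sec:network}. From \cite{AK} we keep the plan of adding a grid and random lines to the Steiner tree, and of routing around a convex cell. The two difficult steps there are replaced.

The first is the estimate for the cell. In \cite{AK} this uses two independent Poisson line processes, Slivnyak's theorem, an exact double integral and an asymptotic analysis of that integral. We show instead that, in a direction at angle $\theta$ from the normal to the straight route, the cell protrudes by $O(1/\theta)$ on average. The logarithm is then $\int\mathrm d\theta/\theta$.

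The second is the journey from a point to the grid. In \cite{AK} this needs local estimates for Steiner trees, a second finer grid, and by-passes around crowded cells. We simply build an access road at regular intervals along a walk around the tree.

A lower bound needs the points to be spread out, and we use the condition introduced in \cite{AK}.

\begin{definition}[Equidistribution]
Finite sets $\by^n$ are \emph{$L_n$-equidistributed} in regions $D_n$ if a uniform point $X$ of $\by^n$ and a uniform point $Y$ of $D_n$ can be coupled so that $\E\min(1,|X-Y|/L_n)\to0$.
\end{definition}

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\rho,\varepsilon>0$ and let $L_n=o(\log n)$. Suppose $\bx^n$ has a subset $\by^n$ of at least $\varepsilon n$ points which is $L_n$-equidistributed in a square or disk $D_n$ of area $\rho n$. If $G_n$ are networks on $\bx^n$ with $\len(G_n)=O(n)$, then
\[
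\liminf_{n\to\infty}\ \excess(G_n)/\log n>0 .
\]
\end{theorem}

This contains both cases of \cite[Theorem 2]{AK}, where $\sqrt{\log n}$ stands in place of $\log n$ in the hypothesis and in the conclusion. It is proved in Section \ref{sec:lower}, independently of Theorem \ref{thm:upper}. Other related work is discussed in Section \ref{sec:earlier}.

\section{The random line network}\label{sec:lines}

Our only geometric tool is \emph{Cauchy's formula}. If $K$ is a convex polygon and $h_K(u)=\max_{z\in K}\ip zu$, then
\[
\per(K)=\int_{S^1}h_K(u)\dd u ,
\]
where the perimeter of a segment is twice its length. (Indeed, the width $h_K(u)+h_K(-u)$ is half the sum of $|\ip fu|$ over the edge vectors $f$, and $\int_{S^1}|\ip fu|\dd u=4|f|$.)

Fix an integer $N$ with $1\le N\le\sqrt n$, and put $s=\sqrt n/N$. Draw $N$ independent half-planes
\[
H_k=\{z:\ip z{u_k}\le r_k\},\qquad (u_k,r_k)\text{ uniform on }S^1\times[-3\sqrt n,3\sqrt n].
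\]
Let $\Pi$ be the union of the $N$ chords $Q\cap\partial H_k$ (some may be empty) with the grid that divides $Q$ into $N^2$ squares of side $s$. For every outcome,
\begin{equation}\label{eq:length}
\len(\Pi)\le N\sqrt{2n}+2(N+1)\sqrt n\le 6n/s .
\end{equation}

\begin{theorem}[Routes between grid vertices]\label{thm:grid}
For any two grid vertices $p,q$, the route-length in $\Pi$ satisfies
\[
\E\,\ell(p,q)\le|p-q|+24\pi s\,(1+\log N).
\]
\end{theorem}

\begin{proof}
We may assume that no grid line contains both $p$ and $q$. Put $m=|p-q|\le\sqrt{2n}$. Let $K$ be the intersection of the grid rectangle having diagonal $pq$ with all those $H_k$ that contain both $p$ and $q$. The boundary of $K$ lies in $\Pi$ and passes through $p$ and $q$, so $2\ell(p,q)\le\per(K)$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
2\bigl(\ell(p,q)-m\bigr)\le\int_{S^1}\bigl(h_K(u)-h_{[p,q]}(u)\bigr)\dd u .
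\end{equation}

The directions parallel and perpendicular to $pq$ cut $S^1$ into four quarters. Fix one. After swapping $p$ and $q$ if necessary, it consists of the vectors
\[
u(\theta)=\nu\cos\theta-e\sin\theta,\qquad 0\le\theta\le\pi/2,
\]
where $e=(q-p)/m$ and $\nu$ is a unit normal to $e$. Write points as $z=p+xe+y\nu$. On this quarter the integrand in \eqref{eq:cauchy} is
\[
g(\theta)=\max_{z\in K}\ip{z-p}{u(\theta)}=\max_{z\in K}\,(y\cos\theta-x\sin\theta).
\]
The rectangle is inscribed in the circle with diameter $pq$, so $0\le g\le m$, and $x\ge0$ on $K$. Points with $y<0$ do no better than $p$ and can be omitted from the maximum. Hence \emph{$g$ is non-increasing}.

Now consider the half-planes
\[
H(\alpha,\tau)=\{z:\ip{z-p}{u(\alpha)}\le\tau\},\qquad 0\le\alpha\le\pi/2,\quad 0\le\tau\le m .
\]
Each contains $p$ and $q$. So if $H(\alpha,\tau)$ is drawn then it contains $K$, and $g(\theta)\le g(\alpha)\le\tau$ for all $\theta\ge\alpha$. Consequently
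\begin{equation}\label{eq:empty}
g(\theta)>t\quad\Longrightarrow\quad\text{no $H(\alpha,\tau)$ with $(\alpha,\tau)\in[0,\theta]\times[0,t]$ is drawn.}
\end{equation}
The offset of $H(\alpha,\tau)$ is $r=\ip p{u(\alpha)}+\tau$, and $|r|\le2\sqrt{2n}<3\sqrt n$. Thus for $t\le m$ each draw falls in the box of \eqref{eq:empty} with probability $\theta t/(12\pi\sqrt n)$, and
\[
\P[g(\theta)>t]\le\Bigl(1-\frac{\theta t}{12\pi\sqrt n}\Bigr)^N\le\exp\Bigl(-\frac{\theta t}{12\pi s}\Bigr).
\]
Integrating over $t\in[0,m]$ gives $\E g(\theta)\le12\pi s/\theta$. Use this for $\theta\ge\pi/(2N)$, and $g\le m\le\sqrt2Ns$ for smaller $\theta$:
\[
\E\int_0^{\pi/2}g(\theta)\dd\theta\le\frac{\pi m}{2N}+12\pi s\log N\le12\pi s\,(1+\log N).
\]
Adding the four quarters in \eqref{eq:cauchy} completes the proof.
\end{proof}

\section{A cheap network with short routes}\label{sec:network}

We now prove Theorem \ref{thm:upper}. The network $G$ is the union of
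\begin{enumerate}
\item the random line network $\Pi$;
\item the Steiner tree $\ST(\bx^n)$;
\item access roads from the tree to the grid, described next.
\end{enumerate}

\subsection{Access roads}

First, $\len(\ST(\bx^n))\le4n$. To see this, take the left side of $Q$ and the horizontal chords of $Q$ at integer heights, and drop a segment from each $x_i$ to the chord below it. This network has length at most $2n+2\sqrt n$.

Walk around the tree, traversing each edge twice, for a total distance of at most $8n$. Make a mark at distances $0,s^2,2s^2,\dots$ along the walk. Join each mark to a nearest grid vertex by a segment, of length at most $s$. These access roads have total length at most $(8n/s^2+1)s\le9n/s$, since $s^2\le n$. With \eqref{eq:length} this gives, for every outcome,
\begin{equation}\label{eq:cost}
\len(G)-\len(\ST(\bx^n))\le15n/s .
\end{equation}

\subsection{Route-lengths and choice of scale}

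From $x_i$, follow the walk back to the last mark and take its access road. This leads to a non-random grid vertex $v_i$ with
\[
|x_i-v_i|\le\ell(x_i,v_i)\le s^2+s\le2s^2 .
\]
By the triangle inequality for each of the two distances,
\begin{equation}\label{eq:triangle}
\ell(x_i,x_j)-|x_i-x_j|\le\ell(v_i,v_j)-|v_i-v_j|+8s^2 .
\end{equation}
Average over $i\ne j$ and apply Theorem \ref{thm:grid}. Some outcome is no worse than the mean, so there is a network satisfying both \eqref{eq:cost} and
\begin{equation}\label{eq:benefit}
\excess(G)\le8s^2+24\pi s\,(1+\log n).
\end{equation}

It remains to choose $N$. In both cases below, $1\le N\le\sqrt n$ for large $n$.
\begin{itemize}
\item[(a)] Put $\sigma_n=\min(\sqrt{w_n},\log n)$ and $N=\lfloor\sqrt n/\sigma_n\rfloor$. Then $s\sim\sigma_n\to\infty$. So \eqref{eq:cost} is $o(n)$, and \eqref{eq:benefit} is $O(\sigma_n\log n)=o(w_n\log n)$.
\item[(b)] We may assume $\varepsilon\le1$. Put $N=\lfloor\varepsilon\sqrt n/15\rfloor$. Then $s\ge15/\varepsilon$ and $s\to15/\varepsilon$. So \eqref{eq:cost} is at most $\varepsilon n$, and \eqref{eq:benefit} is $O(\log n)$.
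\end{itemize}
This proves Theorem \ref{thm:upper}.\qed

\section{A logarithmic lower bound on excess route-length}\label{sec:lower}

We turn to Theorem \ref{thm:lower}, writing $G=G_n$ and taking $n$ large. As in \cite{AK}, we pass to two uniform endpoints and show that an efficient route needs well-aligned roads, which are scarce. The improvement comes from the definition of alignment: at distance $R$ from the source we tolerate an angle of order $R^{-1/2}$ with the direction to \emph{each} endpoint.

\subsection{Passing to uniform endpoints}

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent copies of the given coupling. Let $A$ be the event that
\[
|X_1-Y_1|\le L_n,\qquad|X_2-Y_2|\le L_n,\qquad|Y_1-Y_2|\ge2n^{1/4}.
\]
The first two conditions hold with probability tending to $1$, by Markov's inequality. The third fails with probability at most $4\pi\sqrt n/(\rho n)$. Hence $\P[A]\ge3/4$.

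Let $\gamma$ run straight from $Y_1$ to $X_1$, then by a shortest route in $G$ to $X_2$, then straight to $Y_2$. Put $\Delta=\len(\gamma)-|Y_1-Y_2|$. On $A$ we have $\Delta\le\ell(X_1,X_2)-|X_1-X_2|+4L_n$. All terms in the definition of the excess are non-negative, and $\by^n$ has at least $\varepsilon n$ points, so
\begin{equation}\label{eq:reduce}
\E[\Delta;A]\le\varepsilon^{-2}\excess(G)+4L_n .
\end{equation}

\subsection{The cost of misalignment}

For $z\in G$, put $R=|z-Y_1|$. Let $\alpha_i\in[0,\pi/2]$ be the angle between the segment of $G$ through $z$ and the line $zY_i$; we ignore the finitely many $z$ where this is ambiguous. Let $G'$ be the part of $G$ in the annulus $n^{1/8}\le R\le n^{1/4}$. Fix $\delta>0$, and call $z\in G'$ \emph{aligned} if $\max(\alpha_1,\alpha_2)\le\delta/\sqrt R$. Writing $\mathrm dz$ for length measure, set
\[
W=\int_{\text{aligned }z}\frac{\mathrm dz}R .
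\]

Suppose $A$ occurs. The two end segments of $\gamma$ miss the annulus, and its middle part is a simple path in $G$ crossing the annulus. Since $R$ changes no faster than arc length,
\[
\int_{\gamma\cap G'}\frac{\mathrm dz}R\ge\log\frac{n^{1/4}}{n^{1/8}}=\tfrac18\log n .
\]
Along $\gamma$, the distance from $Y_1$ grows by $|Y_1-Y_2|$ in total. Its rate of growth is at most $1$ everywhere, and at most $\cos\alpha_1$ in $G'$. Therefore
\[
\Delta\ge\int_{\gamma\cap G'}(1-\cos\alpha_1)\dd z\ge\frac14\int_{\gamma\cap G'}\alpha_1^2\dd z .
\]
Reversing $\gamma$ gives the same bound with $\alpha_2$. At a point that is not aligned, $\alpha_1^2+\alpha_2^2\ge\delta^2/R$. Adding the two bounds, we find that on $A$
\begin{equation}\label{eq:misalign}
8\Delta\ge\delta^2\bigl(\tfrac18\log n-W\bigr).
\end{equation}

\subsection{The scarcity of aligned roads}

Let $d$ be the diameter of $D_n$. Then $d^2\ge\rho n$, and each $Y_i$ has density at most $2/d^2$. Fix $z\in G$, and write $\varphi=\delta/\sqrt R$.

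Given $Y_1$ with $R\le n^{1/4}\le d$, all of $D_n$ lies within $2d$ of $z$. The condition $\alpha_2\le\varphi$ then confines $Y_2$ to two sectors of total area at most $8\varphi d^2$, so it has conditional probability at most $16\varphi$. On the circle of radius $R$ about $z$, the condition $\alpha_1\le\varphi$ confines $Y_1$ to arcs of total length at most $4\varphi R$. Integrating over $Y_1$ in polar coordinates, and then over $z$, gives
\[
\E W\le\len(G)\int_{n^{1/8}}^{n^{1/4}}\frac1R\cdot16\varphi\cdot\frac2{d^2}\cdot4\varphi R\dd R
\le\frac{16\,\delta^2\len(G)}{\rho n}\,\log n .
\]
As $\len(G)=O(n)$, we can choose $\delta$, independent of $n$, so that $\E W\le\frac1{32}\log n$. Then \eqref{eq:misalign} yields
\[
8\,\E[\Delta;A]\ge\delta^2\bigl(\tfrac3{32}-\tfrac1{32}\bigr)\log n .
\]
By \eqref{eq:reduce}, $\excess(G)\ge\varepsilon^2\bigl(\delta^2(\log n)/128-4L_n\bigr)$. Since $L_n=o(\log n)$, Theorem \ref{thm:lower} follows.\qed

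\section{Concluding remarks and complements}

\subsection{Earlier work}\label{sec:earlier}

The calculation in \cite{AK} gives more information about the Poisson cell than we need: an exact formula for its mean perimeter, from which the constant in front of the logarithm can be found. We do not recover these. Kendall \cite{Ken} later studied the same cell using growth processes and L\'evy subordinators, obtaining fluctuation results. He also proved a logarithmic lower bound for routes in the Poisson line network itself. Benjamini \cite{Ben} obtains a logarithmic obstruction in a different model, planar graphs with unit edge weights, by a discrepancy argument.

Polygons cut out by random lines avoiding a convex body go back to R\'enyi and Sulanke \cite{RS}. B\"or\"oczky and Schneider \cite{BS} and Schneider \cite{Sch} study the mean width of such cells in all dimensions; in the plane this is the perimeter divided by $\pi$. The closest precursor of Section \ref{sec:lines} is \cite[Theorem 1.3]{BS}, an asymptotic formula for a fixed simplicial polytope with non-empty interior. Its proof uses polarity and a Blaschke--Petkantschin formula, and includes empty-region estimates akin to \eqref{eq:empty}. Such estimates are also classical for the coordinatewise minimal points of a random sample \cite{BNS}. Here the monotonicity of $g$ makes one such estimate suffice.

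Adding shortcuts at intervals along a walk around a tree is the device of Awerbuch, Baratz and Peleg \cite{ABP}, and of Khuller, Raghavachari and Young \cite{KRY}, for building light trees with short paths to a root.

\subsection{From the average pair to every pair}

The construction in fact proves Theorem \ref{thm:upper} with the average over pairs replaced by the maximum. In the proof of Theorem \ref{thm:grid}, put
\[
M=\lceil\log_2N\rceil,\qquad\theta_k=2^{-k-1}\pi,\qquad
J_k=\Bigl\lfloor\frac{\theta_kg(\theta_k)}{24\pi s}\Bigr\rfloor,\qquad J=\sum_{k=1}^MJ_k .
\]
Monotonicity gives
\[
\int_0^{\pi/2}g\le\theta_Mm+\sum_{k=1}^M\theta_kg(\theta_k)\le24\pi s\,(J+M+1).
\]
If $(J_1,\dots,J_M)$ takes a possible value $(j_1,\dots,j_M)$, then by \eqref{eq:empty} no draw falls in any of the boxes $(\theta_k/2,\theta_k]\times[0,24\pi sj_k/\theta_k)$. These are disjoint and have probabilities $j_k/N$, so this value has probability at most $e^{-(j_1+\dots+j_M)}$. Summing over values,
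\[
\E e^{J/2}\le(1-e^{-1/2})^{-M}\le e^M,\qquad\text{whence}\qquad\P[J\ge2M+6\log n]\le n^{-3}.
\]
There are $O(n^2)$ choices of two grid vertices and a quarter. By the union bound, \eqref{eq:cauchy} and \eqref{eq:triangle}, with probability $1-O(1/n)$ every pair satisfies
\[
\ell(x_i,x_j)-|x_i-x_j|=O(s^2+s\log n).
\]
The choices of $N$ in Section \ref{sec:network} apply unchanged.

\subsection{An open question}

Theorems \ref{thm:upper} and \ref{thm:lower} show that, for equidistributed points, the least excess attainable with total length $O(n)$ has order exactly $\log n$. If instead the length must be within $o(n)$ of the Steiner tree, the least excess lies between $\Omega(\log n)$ and $o(w_n\log n)$ for every $w_n\to\infty$. For independent uniform points, must its ratio to $\log n$ tend to infinity?

\end{document}
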